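\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\E{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Initial bias and Chebyshev's identity]{Random multiplicative functions, initial bias and Chebyshev's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a random completely multiplicative function conditioned to equal $1$ at the primes up to $y$. We give a short elementary proof that its partial sums stay nonnegative up to $x$ with probability $\ll(\sqrt y/\log x)^c$, where $c>0$ is absolute. This contains the theorem with which Angelo and Xu settled a conjecture of Kucheriaviy, and widens its range to $y=o((\log x)^2)$. The proof involves only finite sums, and uses no Euler product or central limit theorem.

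The same method recovers their theorem that $\sum_{n\le N}f(n)/\sqrt n$ almost surely has infinitely many sign changes.
\end{abstract}

\maketitle

\section{Introduction}

Choose independent fair signs $f(p)=\pm1$ at the primes, and let $f$ be the completely multiplicative function that they determine. This note gives simpler proofs of two theorems of Angelo and Xu \cite{AX} about the signs of its partial sums.

The main one asks how many initial primes must be set to $+1$ to keep the partial sums nonnegative up to $x$ with high probability. Kucheriaviy \cite{Ku} showed that the primes up to
$y=C(\log x)^2\frac{\log\log x}{\log\log\log x}$ are enough if $C$ is a large constant, and conjectured that those up to $(\log x)^{2-\varepsilon}$ are not. Angelo and Xu \cite[Theorem 1.1]{AX} confirmed this: the probability is $o(1)$ whenever $y=o\big((\log x/\log\log x)^2\big)$. We prove their theorem in a stronger form.

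\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, uniformly for $x\ge2$ and $y\ge1$,
\[
\P\bigg(\sum_{n\le N}f(n)\ge0\text{ for all }N\le x\ \bigg|\ f(p)=1\text{ for all }p\le y\bigg)
\ll\Big(\frac{\sqrt y}{\log x}\Big)^{c}.
\]
In particular, this probability is $o(1)$ as $x\to\infty$ if $y=o((\log x)^2)$.
\end{theorem}

Their other theorem \cite[Theorem 1.2]{AX} answers a question that Aymone \cite{Ay} had left open. It follows from the same lemmas and one more short estimate.

\begin{theorem}[Angelo--Xu]\label{thm:signs}
With probability one, the sum $\sum_{n\le N}f(n)/\sqrt n$ is positive for infinitely many $N$ and negative for infinitely many $N$.
\end{theorem}

For $y=1$, Theorem \ref{thm:main} gives a bound of the form $(\log x)^{-c}$. Such a bound was first proved by Kalmynin \cite{Ka}, using Harper's work on Gaussian processes \cite{Ha13}, and his exponent is much better than ours. Also in the unbiased case, Gou and Xu \cite{GX} have recently adapted Harper's method for large fluctuations \cite{Ha23} to show that the unweighted sums almost surely change sign $\gg\log\log x$ times up to $x$.

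For Kucheriaviy's conjecture, the only earlier proof we know is that of \cite{AX}. It turns nonnegativity into a monotonicity property of $\sum_{n\le x}f(n)n^{-s}$ for real $s>\frac12$. A second moment calculation with Rankin's trick compares this sum with an infinite Euler product, and a multivariate central limit theorem then shows that the product oscillates. The comparison is where the factor $\log\log x$ is lost.

We pass from integers to primes by an exact identity instead, so no tail has to be estimated. The identity shows that nonnegativity up to $x$ forces a certain random walk over the primes to reach height $L$ by time $L$, for every $L\le\log x$. The initial bias gives the walk a head start of $O(\sqrt y)$. After that, it has a fixed chance of being late each time $L$ is multiplied by ten. Theorem \ref{thm:main} needs nothing beyond Mertens' estimate, Kolmogorov's maximal inequality and the Cauchy--Schwarz inequality.

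Several ideas here are borrowed. Our identity is an integrated form of Chebyshev's $\log=\Lambda*1$, of the kind used for mean values of multiplicative functions by Wirsing \cite{Wi} and by Granville and Soundararajan \cite{GS}. The plan of collecting a fixed chance of failure from each of many scales comes from \cite{AX} and, before that, from Baker and Montgomery \cite{BM}. Measuring the bias by $\sum_{p\le y}(\log p)/\sqrt p$ also comes from \cite{AX}. The change of measure in Lemma \ref{lem:walk} is the classical tilting device of Cram\'er.

\section{Proof of Theorem \ref{thm:main}}

The letter $p$ is reserved for primes, $\Lambda$ is the von Mangoldt function, and implied constants are absolute. We use Mertens' estimate \cite[Theorem 2.7]{MV} and two consequences of it that follow by partial summation: for $u\ge0$ and $L,y\ge1$,
\begin{equation}\label{eq:mertens}
\begin{gathered}
\sum_{p\le e^u}\frac{\log p}{p}=u+O(1),\\
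\sum_{p\le e^L}\frac{(\log p)^2}{p}=\frac{L^2}{2}+O(L),\qquad
\sum_{p\le y}\frac{\log p}{\sqrt p}\ll\sqrt y.
\end{gathered}
\end{equation}
For $u\ge0$ put
\[
T(u)=\sum_{n\le e^u}\frac{f(n)}{\sqrt n},\qquad
H(u)=2u+\sum_{d\le e^u}\frac{f(d)\Lambda(d)}{\sqrt d}.
\]
The function $H$ is the walk mentioned in the introduction. It is right-continuous, its jumps have size less than $1$, and its values on $[0,u]$ depend only on the signs $f(p)$ with $p\le e^u$. Squares of primes contribute $u/2+O(1)$ to the sum over $d$, and higher powers contribute $O(1)$. So for every choice of signs,
\begin{equation}\label{eq:walk}
H(u)=\frac52u+\sum_{p\le e^u}\frac{f(p)\log p}{\sqrt p}+O(1).
\end{equation}

We first show that, whatever its past, the walk has a fixed chance of moving slowly.

\begin{lemma}\label{lem:walk}
There are absolute constants $C_0\ge1$ and $0<\delta<1$ with the following property. Let $L\ge C_0$ and $0\le a\le L$, and condition on any values of $f(p)$ for $p\le e^a$. Then with probability at least $\delta$,
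\begin{equation}\label{eq:slow}
|H(u)-H(a)|\le\tfrac78L\qquad\text{for all }u\in[a,L].
\end{equation}
\end{lemma}

\begin{proof}
Let $\P$ and $\E$ refer to the fair signs $f(p)$ with $e^a<p\le e^L$, and let $A$ be the event \eqref{eq:slow}. We tilt these signs so as to cancel most of the drift in \eqref{eq:walk}. Put $b=\max(a,L/25)$, and let $\Q$ be the law under which they are independent with means
\[
m_p=0\quad(e^a<p\le e^b),\qquad m_p=-\frac{5}{2\sqrt p}\quad(e^b<p\le e^L).
\]
Here $|m_p|<1$ because $L$ is large. By \eqref{eq:mertens} and \eqref{eq:walk}, for $a\le u\le L$ we have
\[
H(u)-H(a)=Z(u)+\frac52\big(\min(u,b)-a\big)+O(1),
\]
where
\[
Z(u)=\sum_{e^a<p\le e^u}\frac{(f(p)-m_p)\log p}{\sqrt p}.
\]
The term $\frac52(\min(u,b)-a)$ lies between $0$ and $L/10$. Since $\frac34+\frac1{10}<\frac78$ and $L$ is large, $A$ occurs whenever $|Z|\le\frac34L$ throughout $[a,L]$.

Under $\Q$ the summands of $Z$ are independent with mean zero, and their total variance is at most $L^2/2+O(L)$. Kolmogorov's maximal inequality therefore gives
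\[
1-\Q(A)\le\Q\Big(\max_{a\le u\le L}|Z(u)|>\tfrac34L\Big)
\le\frac{\operatorname{Var}_{\Q}Z(L)}{(3L/4)^2}\le\frac89+O\Big(\frac1L\Big).
\]
Thus $\Q(A)\ge\frac1{10}$ if $C_0$ is large enough.

The density of $\Q$ with respect to $\P$ is $D=\prod_p(1+m_pf(p))$, and by \eqref{eq:mertens},
\[
\log\E[D^2]=\sum_p\log(1+m_p^2)\ll\sum_{e^{L/25}<p\le e^L}\frac1p
\le\frac{25}{L}\sum_{p\le e^L}\frac{\log p}{p}\ll1.
\]
By the Cauchy--Schwarz inequality,
\[
\tfrac1{100}\le\Q(A)^2=\big(\E[D\mathbf 1_A]\big)^2\le\E[D^2]\,\P(A)\ll\P(A).\qedhere
\]
\end{proof}

Nonnegative partial sums, on the other hand, force the walk to climb. This step involves no probability.

\begin{lemma}\label{lem:identity}
For every choice of signs and every $L>0$,
\begin{equation}\label{eq:identity}
\int_0^LT(L-u)\big(H(u)-L\big)\,du=0.
\end{equation}
Consequently, if $T\ge0$ on $[0,L]$, then $H(u)\ge L$ for some $u\in[0,L]$.
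\end{lemma}

\begin{proof}
Integrate term by term, using complete multiplicativity and $\sum_{d\mid n}\Lambda(d)=\log n$. This gives
\begin{align*}
\int_0^LT(L-u)\big(H(u)-2u\big)\,du
&=\sum_{md\le e^L}\frac{f(m)f(d)\Lambda(d)}{\sqrt{md}}\int_{\log d}^{L-\log m}du\\
&=\sum_{n\le e^L}\frac{f(n)}{\sqrt n}\,(\log n)(L-\log n)\\
&=\sum_{n\le e^L}\frac{f(n)}{\sqrt n}\int_0^{L-\log n}(L-2u)\,du\\
&=\int_0^LT(L-u)(L-2u)\,du,
\end{align*}
which is \eqref{eq:identity}. If $T\ge0$ and $H<L$ throughout $[0,L]$, then the integral in \eqref{eq:identity} would be strictly negative, because $T=1$ on $[0,\log2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All probabilities in this proof are conditional on $f(p)=1$ for $p\le y$. By \eqref{eq:mertens} and \eqref{eq:walk}, there is an absolute constant $C\ge\max(C_0,40)$ such that
\begin{equation}\label{eq:headstart}
H(u)<C\sqrt y\qquad\text{for }0\le u\le\log y.
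\end{equation}
For $k\ge0$ put $L_k=10^kC\sqrt y$. Let $\tau_k$ be the least $u$ with $H(u)\ge L_k$, or $\infty$ if there is none, so that $\log y<\tau_0\le\tau_1\le\cdots$. Let $A_k$ be the event that $\tau_j\le L_j$ for all $0\le j\le k$. We claim that
\begin{equation}\label{eq:step}
\P(A_{k+1})\le(1-\delta)\P(A_k).
\end{equation}

Split $A_k$ according to the value $a$ of $\tau_k$. There are finitely many possible values, and the event $A_k\cap\{\tau_k=a\}$ is determined by the signs $f(p)$ with $p\le e^a$. Fix any values of these signs for which it occurs. Then $H\le L_k+1$ on $[0,a]$, since the jumps of $H$ are smaller than $1$. As $e^a>y$, the remaining signs are independent and fair. So Lemma \ref{lem:walk} with $L=L_{k+1}$ shows that, with conditional probability at least $\delta$,
\[
H(u)\le L_k+1+\tfrac78L_{k+1}=\tfrac{39}{40}L_{k+1}+1<L_{k+1}
\qquad\text{for all }u\le L_{k+1}.
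\]
In that case $A_{k+1}$ fails, which proves \eqref{eq:step}.

We may assume that $L_0\le\log x$, since otherwise the theorem is trivial. Let $K$ be the largest integer with $L_K\le\log x$. If $\sum_{n\le N}f(n)\ge0$ for all $N\le x$, then partial summation gives $T\ge0$ on $[0,\log x]$, because $1/\sqrt n$ is positive and decreasing. By Lemma \ref{lem:identity} with $L=L_0,\dots,L_K$, the event $A_K$ then occurs. Defining $c>0$ by $10^{-c}=1-\delta$, we conclude from \eqref{eq:step} and $L_{K+1}>\log x$ that
\[
\P(A_K)\le10^{-cK}\le\Big(\frac{10C\sqrt y}{\log x}\Big)^c.\qedhere
\]
\end{proof}

\begin{remark}
The primes up to $y$ enter only through \eqref{eq:headstart}, which holds whatever their signs are, and nonnegativity is used only for $T$. So the same bound holds for any prescribed signs at the primes $p\le y$, and for the larger event that $\sum_{n\le N}f(n)/\sqrt n\ge0$ for all $N\le x$. The gap in $y$ that remains between Theorem \ref{thm:main} and Kucheriaviy's result is a factor of order $\log\log x/\log\log\log x$.
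\end{remark}

\section{Proof of Theorem \ref{thm:signs}}

From now on all the signs are fair. If $T$ has constant sign only from some point on, we need to know that its initial segment carries little of the weight in \eqref{eq:identity}. We get this by the familiar device of conditioning on all but the largest primes, as in \cite{Ha23}.

\begin{lemma}\label{lem:diverges}
Almost surely $\int_0^\infty|T(u)|\,du=\infty$.
\end{lemma}

\begin{proof}
We use Erd\H{o}s's form of the Littlewood--Offord inequality \cite{Er}: if $a_1,\dots,a_m\ge h>0$, then the sum $\sum\pm a_i$ with independent fair signs lies in a given open interval of length $2h$ with probability at most $2^{-m}\binom{m}{\lfloor m/2\rfloor}\ll m^{-1/2}$.

Let $u\ge1$. By Chebyshev's estimates, the interval $(e^u/2,e^u]$ contains $m\gg e^u/u$ primes. Once the signs at all other primes are fixed, $T(u)$ is a constant plus the sum of $f(p)/\sqrt p$ over these $m$ primes. Take $h=e^{-u/2}$, and cover $[-1/u,1/u]$ by $O(e^{u/2}/u)$ open intervals of length $2h$. We obtain
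\[
\P\big(|T(u)|\le1/u\big)\ll\frac{e^{u/2}}{u}\Big(\frac{u}{e^u}\Big)^{1/2}=u^{-1/2}.
\]
Let $U=\{u\ge1:|T(u)|\le1/u\}$. By Fubini's theorem $\int_Udu/u$ has finite expectation, so it is almost surely finite. The integral of $1/u$ over $[1,\infty)\setminus U$ is then infinite, and $|T(u)|>1/u$ on that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
Put
\[
\ell=\liminf_{L\to\infty}\frac1L\sup_{0\le u\le L}|H(u)|,
\]
where $L$ runs over the integers. By Lemma \ref{lem:walk} with $a=0$, for each large $L$ the event that $|H|\le\frac78L$ on $[0,L]$ has probability at least $\delta$. Hence, with probability at least $\delta$, infinitely many of these events occur, and then $\ell\le\frac78$. Changing finitely many signs alters $H$ by a bounded function and leaves $\ell$ unchanged. So Kolmogorov's zero--one law gives $\ell\le\frac78$ almost surely.

Fix $f$ for which $\ell\le\frac78$ and the conclusion of Lemma \ref{lem:diverges} holds. Suppose that $T\ge0$ throughout some ray $[v_0,\infty)$, or that $T\le0$ throughout it. There are arbitrarily large $L>v_0$ such that $|H|\le\frac9{10}L$ on $[0,L]$. For such an $L$, the weight $w(v)=1-H(L-v)/L$ lies between $\frac1{10}$ and $2$ on $[0,L]$, and \eqref{eq:identity} says that $\int_0^LT(v)w(v)\,dv=0$. Therefore
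\begin{align*}
\frac1{10}\int_{v_0}^L|T(v)|\,dv
&\le\bigg|\int_{v_0}^LT(v)w(v)\,dv\bigg|\\
&=\bigg|\int_0^{v_0}T(v)w(v)\,dv\bigg|\le2\int_0^{v_0}|T(v)|\,dv.
\end{align*}
Letting $L\to\infty$ contradicts Lemma \ref{lem:diverges}.
\end{proof}

\end{document}
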